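\documentclass[twoside]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newcommand{\Tc}{\mathcal{T}_{c}}
\newcommand{\Te}{\mathcal{T}_{\varepsilon,\lambda}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\tilde{I}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\hd}[1]{\par\noindent{\bf #1}\ }
\newcommand{\eop}{\quad$\Box$\par}

\begin{document}

\begin{center}
{\Large\bf Completeness under the two kinds of topologies\\[1mm]
for a random locally convex module\\[1mm]
without the countable concatenation property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

{\small\noindent{\bf Abstract}

Guo proved that a random locally convex module is complete under the
$(\varepsilon,\lambda)$-topology $\Te$ exactly when it is complete under the
locally $L^0$-convex topology $\Tc$ and has the countable concatenation
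property. We show that completeness in the sense of Choquet passes between the
two topologies with no hypothesis at all. In particular, a random normed module
is $\Te$-complete if and only if it is a Choquet space under $\Tc$. Both of
Guo's conditions thus follow from one topological property, and
$\Te$-completeness of random normed modules is preserved by arbitrary
$\Tc$-homeomorphisms. We then ask whether the Choquet property can be weakened
to being of the second category. It can for every random locally convex module
that is Borel or Souslin in its completion. For general submodules we find the
exact range: all $\Tc$-complete submodules of a complete random normed module
$X$ that are of the second category in themselves are $\Te$-complete if and only
if $X$ is finitely generated off finitely many atoms. The counterexamples are
productively Baire and are constructed in ZFC.

\noindent{\bf Keywords}\ \ Random locally convex modules; The
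$(\varepsilon,\lambda)$-topology; The locally $L^0$-convex topology; The
countable concatenation property; Completeness; Choquet spaces; Baire spaces}

\noindent\hrulefill

\noindent{\bf Contents}

\noindent 1. Introduction, preliminaries and a summary of results\\
2. Choquet completeness under the two kinds of topologies\\
3. Random locally convex modules of the second category\\
4. The exact range of the category criterion\\
5. Further remarks on the two kinds of completeness\\
References

\section*{1. Introduction, preliminaries and a summary of results}

\subsection*{1.0. Introduction}

A random locally convex module carries two topologies. The
$(\varepsilon,\lambda)$-topology $\Te$ is modelled on convergence in
probability, and most of the theory of random conjugate spaces was built for
modules that are complete under it. The finer locally $L^0$-convex topology
$\Tc$ of Filipovi\'c, Kupper and Vogelpoth [3] is the one suited to convex
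analysis. Results are carried from the first setting to the second by Guo's
completeness theorem [5, Theorem 3.28 and Example 3.7]: a module is
$\Te$-complete iff it is $\Tc$-complete and has the countable concatenation
property. Guo, Zhang, Wang and Yang [8, Theorem 2.13] extended the equivalence
of the two kinds of completeness to $d$-$\sigma$-stable random metric spaces;
see also [6] and the survey [7]. In these results stability under countable
concatenation is a separate, algebraic assumption. It cannot simply be deleted
(Example 5.1).

For a normed space, completeness depends only on the underlying topological
space. This is Klee's theorem [10]. Banakh and Hryniv [1, Theorem 3] proved more
generally that a topological group which is a Choquet space is
$G_\delta$-dense in its completion. Applied to a random normed module with the
topology $\Tc$, their theorem gives $\Tc$-completeness. It does not give the
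countable concatenation property, because the missing concatenations need not
lie in the $\Tc$-completion.

In this paper we show that category properties of $\Tc$ nevertheless produce the
concatenations, and we determine when the weakest such property suffices.
Subsections 1.1 and 1.2 collect the known facts that we use, and Subsection 1.3
describes the results. They are proved in Sections 2 to 4. Section 5 explains
why they take the form they do.

\subsection*{1.1. The two kinds of topologies and the two completions}

Let $(\Omega,\mathcal F,P)$ be a probability space, $K$ the real or complex
field, $N$ the set of positive integers and $L^0=L^0(\mathcal F,K)$ the algebra
of equivalence classes of $K$-valued random variables. We write $L^0_+$ and
$L^0_{++}$ for the classes that are a.s.\ nonnegative and a.s.\ positive,
$\I_A$ for the class of the indicator of $A$, and $[\xi>\eta]$ for the set,
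defined up to a null set, on which $\xi>\eta$. Put
$|\xi|_0=\int_\Omega(|\xi|\wedge1)\,dP$.

An \emph{$L^0$-seminorm} on an $L^0$-module $E$ is a subadditive map
$p:E\to L^0_+$ with $p(\xi x)=|\xi|p(x)$ for $\xi\in L^0$. A \emph{random
locally convex module} ($RLC$ module) is an $L^0$-module $E$ with a family $\PP$
of $L^0$-seminorms whose only common zero is the null element $\theta$. If $\PP$
has one member $\|\cdot\|$, then $E$ is a \emph{random normed module} ($RN$
module). We always assume that $\PP$ is closed under finite maxima, which
affects neither topology. Local bases at $\theta$ for $\Te$ and $\Tc$ are then
formed, respectively, by the sets
\[
\{x\mid |p(x)|_0\le c\}\quad\text{and}\quad\{x\mid p(x)\le\varepsilon\}
\qquad(p\in\PP,\ c\in(0,\infty),\ \varepsilon\in L^0_{++}).\tag{1.1}
\]
Both are Hausdorff group topologies. A set $G\subset E$ has the \emph{countable
concatenation property} if for every sequence $(x_n)$ in $G$ and every
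measurable partition $(C_n)$ of $\Omega$ there is $x\in G$ with
$\I_{C_n}x=\I_{C_n}x_n$ for all $n$. One writes $x=\sum_n\I_{C_n}x_n$.

\hd{Proposition 1.1 ([5, Theorems 3.28, 3.18, 2.5, 2.6 and Example 3.7]).}
Let $E$ be an $RLC$ module.

(1) $E$ is $\Te$-complete iff it is $\Tc$-complete and has the countable
concatenation property.

(2) A subset with the countable concatenation property has equal closures under
$\Te$ and $\Tc$.

(3) If $p$ is an $L^0$-seminorm on $E$, then an $L^0$-linear function $f$ on a
submodule with $|f|\le p$ has an $L^0$-linear extension to $E$ with the same
bound.

The $\Te$-completion $\Et$ of $E$ is an $RLC$ module under the extended
seminorms [5, Remark 3.30]. Let $\bar E_c$ be the $\Tc$-closure of $E$ in $\Et$.
By (1), $\bar E_c$ is the $\Tc$-completion of $E$. So the equality
$\bar E_c=\Et$ says that the two completions coincide, and it makes the two
kinds of completeness equivalent for $E$. Let $H_{cc}(E)$ consist of those
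$x\in\Et$ for which there is a countable partition $(C_n)$ with $\I_{C_n}x\in E$
for all $n$. This set contains $E$ and has the countable concatenation property.
By (2),
\[
H_{cc}(E)\text{ is $\Tc$-dense in }\Et.\tag{1.2}
\]

\subsection*{1.2. Choquet spaces and Baire spaces}

In the Choquet game on a topological space, the players Empty and Nonempty
alternately choose nonempty open sets
$U_1\supset V_1\supset U_2\supset V_2\supset\cdots$, with Empty choosing the
$U_k$. Nonempty wins if $\bigcap_kV_k\neq\emptyset$. The space is a
\emph{Choquet space} if Nonempty has a winning strategy. This is the usual
substitute for complete metrizability when, as with $\Tc$, no metric is
available. A space is \emph{Baire} if countable intersections of dense open sets
are dense, and \emph{productively Baire} if its product with every Baire space
is Baire.

\hd{Proposition 1.2.}
(1) (Oxtoby; [9, 8.11].) A nonempty space is Baire iff Empty has no winning
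strategy.

(2) ([15].) Completely metrizable spaces are Choquet, and Choquet spaces are
productively Baire.

(3) ([9, 8.22 and 29.14].) In any topological space the sets with the Baire
property form a $\sigma$-algebra closed under the Souslin operation.

We also use three elementary facts. Continuous open images of Baire spaces are
Baire. A space with a dense Baire subspace is Baire. A topological group is
Baire iff it is of the second category in itself.

\subsection*{1.3. A summary of results}

Theorem 2.1 states that every $RLC$ module is a Choquet space either under both
topologies or under neither, and that in the first case its two completions
coincide. For an $RN$ module this gives Theorem 2.2:
\[
E\text{ is $\Te$-complete}\iff(E,\Tc)\text{ is a Choquet space}.
\]
Neither $\Tc$-completeness nor the countable concatenation property is assumed
on the right.

One would like to replace ``Choquet'' by ``Baire''. Theorem 3.1 shows that a
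$\Tc$-Baire $RLC$ module is $\Te$-complete whenever it is Borel or Souslin in
its completion. Without a condition of this kind one must at least keep
$\Tc$-completeness, since there are incomplete Baire normed spaces. The question
then is whether, in Guo's theorem, being $\Tc$-Baire can take the place of the
countable concatenation property. Theorem 3.4 shows that it can for modules of
finite type. Theorem 4.1 shows that this is the exact range: every complete $RN$
module that is not of finite type contains a dense counterexample. These
counterexamples also show that Theorem 2.1 is false for Baire spaces.

\section*{2. Choquet completeness under the two kinds of topologies}

This section is devoted to the following two theorems.

\hd{Theorem 2.1.} Let $(E,\PP)$ be an $RLC$ module. Then $(E,\Tc)$ is a Choquet
space iff $(E,\Te)$ is a Choquet space. In this case
\[
\text{for all $x\in\Et$ and $p_1,p_2,\ldots\in\PP$ there is $y\in E$ with
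$p_j(x-y)=0$ for all $j$.}\tag{2.1}
\]
In particular $\bar E_c=\Et$, and $E$ is $\Te$-complete iff it is
$\Tc$-complete.

\hd{Theorem 2.2.} Let $E$ be an $RN$ module or, more generally, an $RLC$ module
whose topology $\Te$ is metrizable. The following are equivalent:

(1) $E$ is $\Te$-complete;

(2) $E$ is $\Tc$-complete and has the countable concatenation property;

(3) $(E,\Tc)$ is a Choquet space.

\noindent Consequently, if two such modules, possibly with different bases, are
homeomorphic under $\Tc$ and one of them is $\Te$-complete, then so is the
other.

\subsection*{2.1. Convergence rules}

We first restate the game in terms of increments, which can be multiplied by
random variables. In this subsection $\T$ is either $\Te$ or $\Tc$, and $H$ is
the $\T$-closure of $E$ in $\Et$, with the topology $\T$.

\hd{Definition 2.3.} Let $\Phi$ assign a $\T$-neighborhood of $\theta$ in $\Et$
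to each finite sequence $(x_1,p_1,\ldots,x_k,p_k)$ with $k\ge1$, $x_j\in H$ and
$p_j\in\PP$. A finite or infinite sequence $(x_1,p_1,x_2,p_2,\ldots)$
\emph{obeys} $\Phi$ if
\[
x_{k+1}-x_k\in\Phi(x_1,p_1,\ldots,x_k,p_k)
\]
whenever $x_{k+1}$ is defined. We call $\Phi$ a \emph{$\T$-rule} for $E$ if for
each infinite sequence obeying $\Phi$ there is $y\in E$ such that, for every
$j$, $p_j(x_k-y)\to0$ in probability as $k\to\infty$.

The proof of the next lemma plays two copies of a winning strategy against each
other, a device that is also used in [1, Theorem 3].

\hd{Lemma 2.4.} $(E,\T)$ is a Choquet space iff $E$ has a $\T$-rule.

\hd{Proof.} Suppose that $(E,\T)$ is Choquet. Since $E$ is dense in $H$,
Nonempty has a strategy $\sigma$ in the game on $H$ which makes the intersection
of every play meet $E$. Namely, given a move $U$, she applies her winning
strategy on $E$ to $U\cap E$ and extends the answer to an open subset of $U$
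with the same trace on $E$.

We define $\Phi$ by recursion on $k$. To each sequence
$(x_1,p_1,\ldots,x_k,p_k)$ obeying the part of $\Phi$ already defined we attach
two plays of $k$ rounds following $\sigma$, with last moves $V_k$ and $V'_k$. On
all other sequences $\Phi$ takes the value $\Et$. Put $V_0=V_0'=H$. The previous
step will guarantee $x_k\in V_{k-1}-V'_{k-1}$, so the open set
$V_{k-1}\cap(x_k+V'_{k-1})$ is nonempty. Choose a nonempty open subset $U$ of it
such that
\[
|p_j(a-b)|_0\le1/k\quad\text{for all $a,b\in U$ and $j\le k$.}\tag{2.2}
\]
Let Empty play $U$ in the first play, and let $V_k$ be the answer of $\sigma$.
Let Empty play $V_k-x_k\subset V'_{k-1}$ in the second play, and let $V_k'$ be
the answer. Then $x_k+V_k'\subset V_k$, so $x_k$ lies in the open subset
$V_k-V'_k$ of $H$. Choose $\Phi(x_1,\ldots,p_k)$ such that
$(x_k+\Phi(x_1,\ldots,p_k))\cap H\subset V_k-V_k'$.

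For an infinite sequence obeying $\Phi$ there are $u\in E\cap\bigcap_kV_k$ and
$u'\in E\cap\bigcap_kV'_k$. Both $u$ and $x_k+u'$ lie in $V_k$. By (2.2), the
element $y=u-u'$ satisfies $|p_j(x_k-y)|_0\le1/k$ for $k\ge j$. Thus $\Phi$ is a
$\T$-rule.

Conversely, let $\Phi$ be a $\T$-rule. When Empty plays $U_k\subset E$, Nonempty
picks $x_k\in U_k$ and a $\T$-neighborhood $B_k$ of $\theta$ in $E$ of the form
(1.1), defined by a seminorm $p_k$, such that $x_k+B_k\subset U_k$. She answers
with an open neighborhood of $x_k$ contained in
$x_k+(B_k\cap\Phi(x_1,\ldots,p_k))$. The resulting sequence obeys $\Phi$. Let
$y\in E$ be as in Definition 2.3. For $m\ge k$ we have $x_m-x_k\in B_k$, and
$p_k(x_m-x_k)\to p_k(y-x_k)$ in probability. Both inequalities in (1.1) are
preserved under limits in probability. Hence $y\in x_k+B_k\subset U_k$ for all
$k$, and Nonempty wins.\eop

\subsection*{2.2. Passing from $\Tc$ to $\Te$}

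\hd{Lemma 2.5.} If $E$ has a $\Tc$-rule, then $\bar E_c=\Et$ and (2.1) holds.

\hd{Proof.} Let $\Phi$ be a $\Tc$-rule, $p\in\PP$ and $x\in H_{cc}(E)$. Take a
partition $(C_k)$ with $\I_{C_k}x\in E$. Put $x_1=\theta$. Given
$x_1,\ldots,x_k\in E$, choose $q_k\in\PP$ and $\varepsilon_k\in L^0_{++}$ with
$\{z\mid q_k(z)\le\varepsilon_k\}\subset\Phi(x_1,p,\ldots,x_k,p)$, and put
\[
\eta_k=\frac{\varepsilon_k}{1+q_k(x)},\qquad x_{k+1}=x_k+\eta_k\I_{C_k}x\in E.
\]
The sequence $(x_1,p,x_2,p,\ldots)$ obeys $\Phi$. Moreover $x_k\to\eta x$ under
$\Te$, where $\eta=\sum_k\I_{C_k}\eta_k\in L^0_{++}$. So there is $y\in E$ with
$p(\eta x-y)=0$, that is, $p(x-\eta^{-1}y)=0$. Since $p$ is arbitrary,
$x\in\bar E_c$. By (1.2), $\bar E_c=\Et$.

Thus $\Phi$ is defined on sequences of points of $\Et$. For any $x\in\Et$ the
sequence $(x,p_1,x,p_2,\ldots)$ obeys $\Phi$, which gives (2.1).\eop

\hd{Lemma 2.6.} $E$ has a $\Tc$-rule iff it has a $\Te$-rule.

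\hd{Proof.} Since $\Tc$ is finer than $\Te$, the restriction of a $\Te$-rule to
sequences in $\bar E_c$ is a $\Tc$-rule.

Let $\Phi$ be a $\Tc$-rule, so that $\bar E_c=\Et$ by Lemma 2.5. With a sequence
$(x_1,p_1,x_2,p_2,\ldots)$, where $x_k\in\Et$, we associate a sequence with
truncated increments. Put $z_1=x_1$. Given $z_1,\ldots,z_k$, select
$q_k\in\PP$ and $\varepsilon_k\in L^0_{++}$, by a fixed choice function, with
$\{z\mid q_k(z)\le\varepsilon_k\}\subset\Phi(z_1,p_1,\ldots,z_k,p_k)$. Put
\[
S_k=[q_k(x_{k+1}-x_k)>\varepsilon_k],\qquad
z_{k+1}=z_k+\I_{\Omega\setminus S_k}(x_{k+1}-x_k).
\]
Then $(z_1,p_1,z_2,p_2,\ldots)$ obeys $\Phi$. Since $q_k$ and $\varepsilon_k$
depend only on $(x_1,p_1,\ldots,x_k,p_k)$, we may define
\[
\Psi(x_1,p_1,\ldots,x_k,p_k)=\{x\in\Et\mid P[q_k(x)>\varepsilon_k]<2^{-k}\}.
\]
This is a $\Te$-neighborhood of $\theta$, because
$P[\varepsilon_k<c]<2^{-k-1}$ for some real $c>0$.

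Suppose that $(x_1,p_1,\ldots)$ obeys $\Psi$. Then $P(S_k)<2^{-k}$. The elements
\[
w_k=x_k-z_k=\sum_{l<k}\I_{S_l}(x_{l+1}-x_l)
\]
form a $\Te$-Cauchy sequence, since for $m\ge k$ the difference $w_m-w_k$
vanishes off $\bigcup_{l\ge k}S_l$. Let $w\in\Et$ be its limit. By (2.1) there
is $y'\in E$ with $p_j(w-y')=0$ for all $j$. As $\Phi$ is a rule, there is
$y\in E$ with $p_j(z_k-y)\to0$ in probability for all $j$. Hence
$p_j(x_k-y-y')\to0$ in probability for all $j$, and $\Psi$ is a $\Te$-rule.\eop

\hd{Proof of Theorem 2.1.} Combine Lemmas 2.4, 2.5 and 2.6.\eop

\hd{Proof of Theorem 2.2.} $(1)\Leftrightarrow(2)$ is Proposition 1.1(1). If (1)
holds, then $(E,\Te)$ is completely metrizable, and Theorem 2.1 gives (3).

Assume (3), and choose $p_1,p_2,\ldots\in\PP$ generating $\Te$ on $E$. Let
$x\in\Et$ be the limit of a net $(x_\alpha)$ in $E$, and take $y\in E$ as in
(2.1). Then $p_j(x_\alpha-y)\to0$ in probability for all $j$. So $x_\alpha\to y$
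in $E$, and $x=y\in E$.\eop

\section*{3. Random locally convex modules of the second category}

\subsection*{3.1. Borel and Souslin modules}

A subset of a topological space is a \emph{$C$-set} if it belongs to the
smallest $\sigma$-algebra that contains the open sets and is closed under the
Souslin operation. Borel sets, Souslin sets and their complements are $C$-sets.
The result of this subsection needs neither metrizability nor separability.

\hd{Theorem 3.1.} Let $E$ be an $RLC$ module which is a $C$-set in $(\Et,\Te)$.
If $(E,\Tc)$ is Baire, then $E$ is $\Te$-complete.

Thus a $\Te$-Borel submodule of a $\Te$-complete module is either $\Te$-closed
or of the first category in itself under $\Tc$. We use the hypothesis only
through the fact that every continuous preimage of a $C$-set has the Baire
property, by Proposition 1.2(3). This way of testing a set comes from [2].

\hd{Lemma 3.2.} Under the hypotheses of Theorem 3.1 there are families
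$\mathcal D_k$, $k\in N$, of nonempty $\Tc$-open subsets of $E$ such that:

(1) every nonempty $\Tc$-open subset of $E$ contains a member of each
$\mathcal D_k$;

(2) if a sequence in $E$ converges to $x\in\Et$ under $\Te$ and, for each $k$,
lies eventually in one member of $\mathcal D_k$, then $x\in E$.

\hd{Proof.} Let $Y$ be the set of filters on $E$ that converge in $(\Et,\Te)$,
and let $h:Y\to\Et$ send a filter to its limit. For a $\Tc$-open $U\subset E$
put $U^\#=\{\mathcal G\in Y\mid U\in\mathcal G\}$. Since
$U^\#\cap V^\#=(U\cap V)^\#$, these sets form a base for a topology on $Y$. If
$O$ is a $\Te$-open neighborhood of $h(\mathcal G)$, then
$\mathcal G\in(O\cap E)^\#$, and $h$ maps $(O\cap E)^\#$ into the $\Te$-closure
of $O$. As $\Te$ is regular, $h$ is continuous. Hence
$T=h^{-1}(\Et\setminus E)$ has the Baire property.

Let $j:E\to Y$ send a point to its principal filter, so that $j^{-1}(U^\#)=U$.
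If $D\subset Y$ is open and dense, then every nonempty $\Tc$-open $U$ contains a
nonempty $\Tc$-open $V$ with $V^\#\subset D$: take a nonempty basic subset of
$D\cap U^\#$. In particular $j^{-1}(D)$ is open and dense. So $j$-preimages of
meager sets are meager in $(E,\Tc)$.

If $T$ were not meager, then $U^\#\setminus T$ would be meager for some nonempty
$U$. Then $U=j^{-1}(U^\#\setminus T)$ would be meager in the Baire space
$(E,\Tc)$, which is impossible. So there are dense open sets $D_k\subset Y$ with
$T\cap\bigcap_kD_k=\emptyset$. Let $\mathcal D_k$ consist of the nonempty
$\Tc$-open $V$ with $V^\#\subset D_k$. Property (1) was shown above. For (2),
the filter generated by the tails of the sequence belongs to every $D_k$, hence
not to $T$.\eop

\hd{Proof of Theorem 3.1.} Let $x\in H_{cc}(E)$, with $\I_{C_k}x\in E$ for a
partition $(C_k)$. We describe a strategy for Empty in $(E,\Tc)$, in the course
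of which he also chooses $\eta_1,\eta_2,\ldots\in L^0_{++}$. Put $V_0=E$ and
$x_k=\sum_{l<k}\eta_l\I_{C_l}x\in E$. In round $k$ he takes
$O_k\in\mathcal D_k$ with $O_k\subset V_{k-1}+x_k$. He then takes a nonempty
open $U_k$, $p_k\in\PP$ and $\varepsilon_k\in L^0_{++}$ with
\[
U_k+x_k+\{y\in E\mid p_k(y)\le\varepsilon_k\}\subset O_k.
\]
He plays $U_k\subset V_{k-1}$, and he chooses $\eta_k$ with
$\eta_kp_l(x)\le\varepsilon_l$ for all $l\le k$.

By Proposition 1.2(1), some play following this strategy has a point
$u\in\bigcap_kU_k$. Since the $C_l$ are disjoint,
$p_k(x_m-x_k)\le\varepsilon_k$ for $m\ge k$. Hence $u+x_m\in O_k$ for $m\ge k$.
Also $u+x_m\to u+\eta x$ under $\Te$, where
$\eta=\sum_k\I_{C_k}\eta_k\in L^0_{++}$. Lemma 3.2(2) gives $u+\eta x\in E$, so
$x\in E$.

Thus $E=H_{cc}(E)$, and $E$ is $\Tc$-dense in $\Et$ by (1.2). We finish with the
classical argument of Banach and Pettis [13]. The space $(\Et,\Tc)$ is Baire,
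and $E$ has the Baire property in it. Being a dense Baire subspace, $E$ is not
meager in any nonempty open set. So $E$ is comeager. For each $x\in\Et$ the sets
$E$ and $x+E$ therefore meet, and $x\in E$.\eop

\subsection*{3.2. Modules of finite type}

\hd{Definition 3.3.} Let $(E,\PP)$ be an $RLC$ module and $p\in\PP$. An
$L^0$-linear function $f$ on $E$ is \emph{$p$-bounded} if $|f|\le\xi p$ for some
$\xi\in L^0_+$. We say that $p$ has \emph{rank at least $d$ on} $A\in\mathcal F$
if there are $x_1,\ldots,x_d\in E$ and $p$-bounded $f_1,\ldots,f_d$ with
$f_k(x_k)=\I_A$ and $f_k(x_l)=0$ for $k\ne l$. This property passes to
measurable subsets of $A$. The module $E$ is \emph{of finite type} if for each
$p\in\PP$ there are $d\in N$ and a finite, possibly empty, union $C$ of atoms
such that $P(A\setminus C)=0$ whenever $p$ has rank at least $d$ on $A$.

By Proposition 1.1(3), submodules of modules of finite type are of finite type.

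\hd{Theorem 3.4.} Let $E$ be an $RLC$ module of finite type such that $(E,\Tc)$
is Baire. Then $\bar E_c=\Et$. In particular, $E$ is $\Te$-complete iff it is
$\Tc$-complete.

\hd{Lemma 3.5.} Let $(L,\PP)$ be an $RLC$ module which is Baire under $\Tc$. Let
$p\in\PP$, and let $S$ be the essential supremum of the sets $[p(y)>0]$,
$y\in L$. There are $x=\I_Sx\in L$ and an $L^0$-linear function $f$ with
$|f|\le p$ and $f(x)=p(x)=\I_S$. The map $Qy=y-f(y)x$ is a projection of $L$
onto $\ker f$, and $\ker f$ is Baire under $\Tc$.

\hd{Proof.} Write $S=\bigcup_n[p(y_n)>0]$, and let $O_n$ be the set of $y\in L$
with $p(y)>0$ on $[p(y_n)>0]$. The set $O_n$ is $\Tc$-open: at $y\in O_n$ use a
radius equal to $p(y)/2$ on $[p(y_n)>0]$. It is dense, since
$y+\eta\I_{[p(y)=0]}y_n\in O_n$ for all $y\in L$ and $\eta\in L^0_{++}$. Take
$y\in\bigcap_nO_n$ and put $x=\zeta y$, where $\zeta=1/p(y)$ on $S$ and
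$\zeta=0$ elsewhere. By Proposition 1.1(3) the function $\xi x\mapsto\xi\I_S$
extends to an $f$ with $|f|\le p$.

All values of $f$ vanish off $S$, so $f\circ Q=0$. Thus $Q$ is a continuous
projection onto $\ker f$. It is therefore open onto $\ker f$, and $\ker f$ is
Baire.\eop

\hd{Proof of Theorem 3.4.} Fix $p\in\PP$ and take $d$ and $C$ as in Definition
3.3. Put $L_0=E$. For $k=1,\ldots,d$ apply Lemma 3.5 to $L_{k-1}$ to obtain
$S_k$, $x_k$, $f_k$, $Q_k$ and $L_k=\ker f_k$. Then
$S_1\supset\cdots\supset S_d$. The functions $g_k=f_k\circ Q_{k-1}\cdots Q_1$ on
$E$ satisfy $|g_k|\le2^{k-1}p$ and $g_k(x_k)=\I_{S_k}$. Also $g_k(x_l)=0$ for
$l\neq k$, because $x_l\in L_k$ if $l>k$, and $Q_l\cdots Q_1x_l=\theta$ if
$l<k$. So $p$ has rank at least $d$ on $S_d$, and $P(S_d\setminus C)=0$.

For $y\in E$ we have $y-\sum_{k<d}g_k(y)x_k=Q_{d-1}\cdots Q_1y\in L_{d-1}$.
Hence
\[
p\Big(y-\sum_{k<d}g_k(y)x_k\Big)=0\quad\text{on }\Omega\setminus C.\tag{3.1}
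\]
The $g_k$ extend to $\Et$ by $\Te$-continuity, and (3.1) then holds for all
$y\in\Et$.

Let $y\in\Et$ and $\varepsilon\in L^0_{++}$. On $C$ convergence in probability
is uniform, so some $y'\in E$ has $p(y-y')\le\varepsilon$ on $C$. Then
$z=\I_Cy'+\I_{\Omega\setminus C}\sum_{k<d}g_k(y)x_k$ lies in $E$ and
$p(y-z)\le\varepsilon$.\eop

\hd{Remark 3.6.} A $\Te$-complete $RN$ module $X$ is of finite type iff
$\I_{\Omega\setminus C}X$ is finitely generated for some finite union $C$ of
atoms. Indeed, $X$ is $\Tc$-Baire by Theorem 2.2, so (3.1) gives necessity.
Conversely, if $d-1$ elements generate $\I_{\Omega\setminus C}X$, then every
$d\times d$ matrix $(f_k(x_l))$ is a.s.\ singular off $C$.

\section*{4. The exact range of the category criterion}

The following theorem applies in particular to every $\Te$-complete $RN$ module,
over any probability space.

\hd{Theorem 4.1.} Let $X$ be a $\Te$-complete $RLC$ module such that $(X,\Tc)$
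is Baire. The following are equivalent:

(1) $X$ is of finite type;

(2) every submodule of $X$ that is complete and Baire under $\Tc$ is
$\Te$-complete.

\noindent If (1) fails, then $X$ has a proper $\Te$-dense submodule $E$ which is
complete and Baire under $\Tc$, but of the first category in itself under $\Te$.
If $(X,\Tc)$ is productively Baire, as it is for an $RN$ module, then so is
$(E,\Tc)$.

We construct the submodule inside a model module $W$ and then transfer it to
$X$. The construction adjoins, in $\omega_1$ steps, the limits of many plays of
the Choquet game. Each play records its own history in the directions of its
steps, which keeps different limits almost independent. Coding of this kind is
the idea behind Shelah's black boxes [14]. Sequences cofinal in countable
ordinals were used to construct Baire spaces in [4,12].

\subsection*{4.1. A model module}

Call a sequence $(A_n)$ of disjoint sets of positive probability \emph{regular}
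if one of the following holds:

(i) every $A_n$ is an atom, in which case we put $\kappa_n=2$;

(ii) there are infinite cardinals $\kappa_1\le\kappa_2\le\cdots$ such that the
measure algebra of $P(\cdot\,|A_n)$ is isomorphic to that of the fair
coin-tossing measure on $\{0,1\}^{\kappa_n}$.

\noindent By Maharam's theorem [11], every atomless set of positive probability
contains a set of positive probability whose normalized measure algebra is that
of some $\{0,1\}^\kappa$ with $\kappa$ infinite. Every sequence of cardinals has
a nondecreasing subsequence. Hence every disjoint sequence of sets of positive
probability becomes regular after shrinking its terms and passing to a
subsequence.

Fix a regular sequence. Let $W$ be the module of all sequences
$x=(x^{(0)},x^{(1)},\ldots)$ in $L^0$ such that $x^{(l)}$ vanishes off
$\bigcup\{A_n\mid 2^n\ge l\}$, with $\|x\|=\max_l|x^{(l)}|$. Thus on $A_n$ an
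element of $W$ is a random vector with coordinates $0,\ldots,2^n$. Clearly $W$
is a $\Te$-complete $RN$ module. Conditioning on $\bigcup_nA_n$ changes neither
its submodules nor its topologies. So in Subsections 4.1 and 4.2 we assume that
$\Omega=\bigcup_nA_n$.

A relation between random variables holds \emph{asymptotically} if the set $S$
on which it holds satisfies $P(S\,|A_n)\to1$. Finitely many relations that hold
asymptotically do so simultaneously.

\hd{Lemma 4.2.} There are a set $\Lambda$ with $|\Lambda|\ge|W|$ and random
variables $u_i$, $i\in\Lambda$, with values in $\{1,\ldots,2^n\}$ on $A_n$, such
that $u_i\ne u_j$ asymptotically whenever $i\neq j$.

\hd{Proof.} Put $\Lambda=\prod_n\kappa_n$. Since $(\kappa_n)$ is nondecreasing,
its product over any infinite subset of $N$ has cardinality $|\Lambda|$.
Splitting $N$ into infinitely many infinite sets gives
$|\Lambda|^{\aleph_0}=|\Lambda|$. A random variable on $\{0,1\}^\kappa$ is a.s.\
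equal to a Borel function of countably many coordinates. So in both cases
$|\I_{A_n}L^0|\le\kappa_n^{\aleph_0}$, and hence
$|W|\le\prod_n\kappa_n^{\aleph_0}=|\Lambda|$.

On $A_n$ there are random variables $g_a$,
$a\in\kappa_1\times\cdots\times\kappa_n$, with values in $\{1,\ldots,2^n\}$ and
$P(g_a=g_b\,|A_n)\le2^{-n}$ for $a\ne b$. In case (i) take the $2^n$ constants.
In case (ii) take $\kappa_n$ independent uniformly distributed variables. For
$i\in\Lambda$ put $u_i=g_{(i(1),\ldots,i(n))}$ on $A_n$.\eop

Add one more index $*$, with $u_*=0$. For $i\in\Lambda\cup\{*\}$ define
$v_i\in W$ and $f_i:W\to L^0$ by
\[
v_i^{(l)}=\I_{[u_i=l]},\qquad f_i(x)=\sum_l\I_{[u_i=l]}x^{(l)}.
\]
Then $\|v_i\|=1$, $|f_i(x)|\le\|x\|$ and $f_i(v_j)=\I_{[u_i=u_j]}$. The $v_i$
are pairwise distinct. Put
\[
Z_i=\{x\in W\mid\text{for every real $c>0$, $|f_i(x)|\le c\|x\|$
asymptotically}\}.
\]
This set is closed under multiplication by $L^0$, although not under addition.

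\hd{Lemma 4.3.}
(1) Let $x\in W$. If for every $c\in(0,1)$ there is $y\in Z_i$ with
$\|x-y\|\le c\|x\|$ asymptotically, then $x\in Z_i$. In particular, $Z_i$ is
$\Tc$-closed.

(2) Let $i_1,\ldots,i_m$ be distinct, $y\in\bigcap_jZ_{i_j}$, $a_j\in L^0$ and
$z=y+\sum_ja_jv_{i_j}$. Then $\max_j|a_j|\le2\|z\|$ asymptotically. If also
$y\in Z_i$ for some $i\notin\{i_1,\ldots,i_m\}$, then $z\in Z_i$.

(3) $v_*\notin Z_*$, and $Z_*$ is meager in $(W,\Te)$.

\hd{Proof.} (1) Asymptotically $|f_i(x)|\le c\|y\|+c\|x\|\le3c\|x\|$, which
proves the first assertion. Let $x$ be in the $\Tc$-closure of $Z_i$ and put
$S=[\|x\|>0]$. There is $y\in Z_i$ with
$\|x-y\|\le c\|x\|+\I_{\Omega\setminus S}$. Then $\I_Sy\in Z_i$ and
$\|x-\I_Sy\|\le c\|x\|$.

(2) Put $a=\max_j|a_j|$. Asymptotically the $u_{i_j}$ are distinct and
$|f_{i_j}(y)|\le\|y\|/3$ for all $j$. Where this holds, $a\le\|z\|+\|y\|/3$ and
$\|y\|\le\|z\|+a$. These give $a\le2\|z\|$ and $\|y\|\le3\|z\|$. The last
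assertion follows because $f_i(z)=f_i(y)$ asymptotically.

(3) We have $f_*(v_*)=\|v_*\|=1$. The set $Z_*$ is covered by the sets
\[
M_m=\{x\in W\mid P(|f_*(x)|\le\|x\|/2\,|A_n)\ge1/2\text{ for all }n\ge m\}.
\]
Each $M_m$ is $\Te$-closed, by Fatou's lemma applied to an a.s.\ convergent
subsequence. It has empty interior, since $x+\I_{A_n}(v_*-x)\notin M_m$ for
$n\ge m$, and these elements converge to $x$.\eop

\subsection*{4.2. A productively Baire submodule}

For $x\in W$ and $r\in L^0_{++}$ put $B(x,r)=\{y\in W\mid\|y-x\|\le r\}$. A
\emph{chain} is a nonempty finite or infinite sequence of pairs $(x_k,r_k)$ such
that the balls $B(x_k,r_k)$ decrease. The $x_k$ are its \emph{centers}. We write
$|s|$ for the length of a finite chain $s$, and $t|k$ for the first $k$ terms of
a chain $t$.

Since $|\Lambda|\ge|W|\ge|L^0|\ge\aleph_1$, there is an injective map
$(\gamma,s)\mapsto\iota(\gamma,s)\in\Lambda$, defined for all ordinals
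$\gamma<\omega_1$ and all finite chains $s$. If $s$ ends with $(x,r)$, let
$s[\gamma]$ be $s$ followed by
\[
\Big(x+\frac r2\,v_{\iota(\gamma,s)},\ 2^{-|s|}(r\wedge1)\Big).\tag{4.1}
\]
This is again a chain, and different $\gamma$ give different chains
$s[\gamma]$.

Fix a free ultrafilter $\mathcal U$ on $N$. For each nonzero limit ordinal
$\delta<\omega_1$ fix a strictly increasing sequence $(\delta_n)$ with supremum
$\delta$. We define increasing submodules $F_\gamma$, $\gamma<\omega_1$, of $W$.

Let $F_0$ consist of the elements that vanish on all but finitely many $A_n$.
Let $F_{\gamma+1}$ be generated by $F_\gamma$ and all $v_{\iota(\gamma,s)}$. At
a limit ordinal $\delta$, put, for an infinite chain $t=((x_k,r_k))_{k\in N}$,
\[
N_\delta(t)=\{n\in N\mid\text{for some $k$, $x_k\in F_{\delta_n}$ and
$t|(k+1)=(t|k)[\delta_n]$}\}.\tag{4.2}
\]
Call $t$ \emph{$\delta$-admissible} if $N_\delta(t)\in\mathcal U$. A given $k$
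serves for at most one $n$ in (4.2), so $k\to\infty$ as $n\to\infty$. By (4.1),
the centers of a $\delta$-admissible chain $t$ form a $\Te$-Cauchy sequence. Its
limit $w(t)$ lies in all the balls of $t$. Let $F_\delta$ be generated by
$\bigcup_{\gamma<\delta}F_\gamma$ and the points $w(t)$ for all
$\delta$-admissible $t$. Finally, put $F=\bigcup_{\gamma<\omega_1}F_\gamma$.

\hd{Lemma 4.4.} $F\subset Z_*$.

\hd{Proof.} Let $\Lambda_\gamma$ consist of $*$ and all $\iota(\beta,s)$ with
$\beta\ge\gamma$. We prove by induction that $F_\gamma\subset Z_i$ for all
$i\in\Lambda_\gamma$. This is clear for $\gamma=0$, and the successor step is
Lemma 4.3(2).

Let $\delta$ be a limit ordinal, $i\in\Lambda_\delta$ and
\[
z=z_0+\sum_{j=1}^ma_jw(t_j),
\]
where $z_0\in\bigcup_{\gamma<\delta}F_\gamma$, $a_j\in L^0$, and
$t_1,\ldots,t_m$ are distinct $\delta$-admissible chains. We may assume $m\ge1$.
Let $k$ be any integer so large that the $t_j|k$ are distinct and
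$4m2^{-k}\le1/2$. The set $\bigcap_jN_\delta(t_j)$ belongs to $\mathcal U$, so
it is infinite. Choose $n$ in it so large that $z_0\in F_{\delta_n}$ and that,
for each $j$, an index $k_j$ witnessing $n\in N_\delta(t_j)$ satisfies
$k_j\ge k$.

The chains $t_j|k_j$ are distinct. Hence so are the indices
$i_j=\iota(\delta_n,t_j|k_j)\in\Lambda_{\delta_n}$. Let $(x_j,r_j)$ now denote
the last term of $t_j|k_j$, and put
\[
y=z_0+\sum_ja_jx_j\in F_{\delta_n},\qquad
z'=y+\sum_j\frac{a_jr_j}2\,v_{i_j}\in F_{\delta_n+1}.
\]
By the induction hypothesis, $y\in\bigcap_jZ_{i_j}$ and $z'\in Z_i$. Lemma
4.3(2) gives $|a_j|r_j\le4\|z'\|$ asymptotically. By (4.1),
$\|w(t_j)-x_j-\frac{r_j}2v_{i_j}\|\le2^{-k}r_j$. Therefore, asymptotically,
\[
\|z-z'\|\le4m2^{-k}\|z'\|.
\]
Where this holds, $\|z'\|\le2\|z\|$, and so $\|z-z'\|\le8m2^{-k}\|z\|$. Since
$k$ can be arbitrarily large, Lemma 4.3(1) gives $z\in Z_i$.\eop

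\hd{Lemma 4.5.} $(F,\Tc)$ is productively Baire.

\hd{Proof.} Let $Y$ be a Baire space and $G_1\supset G_2\supset\cdots$ dense
open subsets of $F\times Y$. Let $s_0$ be a chain of length one with center in
$F$ and ball $B_0$, and let $V_0\subset Y$ be nonempty and open. We must find a
point of $\bigcap_kG_k$ in $B_0\times V_0$.

\emph{Step 1.} We find $y\in V_0$, a limit ordinal $\delta<\omega_1$ and a set
$\mathcal S\ni s_0$ of finite chains such that:

(a) all centers of members of $\mathcal S$ lie in
$\bigcup_{\gamma<\delta}F_\gamma$;

(b) $s[\gamma]\in\mathcal S$ whenever $s\in\mathcal S$ and $\gamma<\delta$;

(c) each $s\in\mathcal S$ has an extension $s^+\in\mathcal S$ by one term whose
last ball $B$ satisfies $(B\cap F)\times\{y\}\subset G_{|s|}$.

To this end we describe a strategy for Empty in $Y$. Before round $m$ he holds
an ordinal $\gamma_m<\omega_1$ and an enumerated countable set $\mathcal S_m$ of
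finite chains. All their centers lie in $F_{\gamma_m}$, and $\mathcal S_m$ is
closed under the operations $s\mapsto s[\gamma]$, $\gamma<\gamma_m$. These
countably many operations keep the centers in $F_{\gamma_m}$. He starts with any
$\gamma_1$ such that $F_{\gamma_1}$ contains the center of $s_0$, and with the
closure $\mathcal S_1$ of $\{s_0\}$.

Fix a surjection $m\mapsto(a(m),b(m))$ of $N$ onto $N\times N$ with $a(m)\le m$.
In round $m$ Empty takes the $b(m)$-th member $s$ of $\mathcal S_{a(m)}$, with
last term $(x,r)$. The set
\[
\{x'\in F\mid\|x'-x\|<r\text{ on }\Omega\}\times V_{m-1}
\]
is nonempty and open, so it meets $G_{|s|}$. Hence there are a ball
$B(x',r')\subset B(x,r)$ with $x'\in F$ and a nonempty open
$U_m\subset V_{m-1}$ such that $(B(x',r')\cap F)\times U_m\subset G_{|s|}$.
Empty plays $U_m$. He chooses $\gamma_{m+1}>\gamma_m$ with
$x'\in F_{\gamma_{m+1}}$. He adds to $\mathcal S_m$ the chain $s$ followed by
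$(x',r')$, and closes the result under the operations with
$\gamma<\gamma_{m+1}$ to obtain $\mathcal S_{m+1}$.

By Proposition 1.2(1), some play following this strategy has a point
$y\in\bigcap_mU_m$. For that play, $\delta=\sup_m\gamma_m$ and
$\mathcal S=\bigcup_m\mathcal S_m$ satisfy (a), (b) and (c).

\emph{Step 2.} We use the classical argument by which an ultrafilter gives an
undetermined game. We extend two chains in $\mathcal S$ in turn, both starting
from $s_0$, and choose integers $n_0<n_1<\cdots$. At stage $j\ge0$ the chain
whose turn it is will have its last center in $F_{\delta_{n_j}}$. Choose $n_0$
so that this holds for $s_0$.

At stage $j$, use (a) to choose $n_{j+1}>n_j$ such that the last center of the
\emph{other} chain lies in $F_{\delta_{n_{j+1}}}$. To the chain whose turn it is
apply successively the operations $s\mapsto s[\delta_n]$ for
$n=n_j,\ldots,n_{j+1}-1$, and then the operation $s\mapsto s^+$. Whenever
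$s\mapsto s[\delta_n]$ is applied, the last center of $s$ lies in
$F_{\delta_n}$. Indeed, this holds for $n=n_j$, and the operation produces a
center in $F_{\delta_n+1}\subset F_{\delta_{n+1}}$.

We obtain infinite chains $t$ and $t'$ such that $N_\delta(t)\cup N_\delta(t')$
contains every $n\ge n_0$. One of them, say $t$, is therefore
$\delta$-admissible. So $w(t)\in F\cap B_0$. By (c), $(w(t),y)\in G_k$ for
infinitely many $k$, hence for all $k$.\eop

\subsection*{4.3. Transfer to a general module}

\hd{Proof of Theorem 4.1.} $(1)\Rightarrow(2)$ follows from Theorem 3.4, applied
to the submodule. It remains to construct $E$ when (1) fails, since a proper
$\Te$-dense submodule is not $\Te$-complete.

Let $p$ be a seminorm for which the condition of Definition 3.3 fails. Given
$d\in N$ and $c>0$, let $C$ be the union of the finitely many atoms of
probability at least $c$. Then $p$ has rank at least $d$ on a set of positive
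probability disjoint from $C$. Such a set contains a set of positive probability
less than $c$. So we can choose sets $A_n'$ with $0<P(A'_{n+1})<P(A'_n)/3$ such
that $p$ has rank at least $2^n+1$ on $A'_n$. The sets
$A_n=A'_n\setminus\bigcup_{m>n}A'_m$ are disjoint and have positive probability.
Shrinking and passing to a subsequence preserve the rank condition, so we may
assume that $(A_n)$ is regular.

Let $W$ and $F$ be as above, and let $M$ be the $\Tc$-closure of $F$ in $W$. The
submodule $M$ is productively Baire under $\Tc$ by Lemma 4.5. It is $\Te$-dense,
since it contains $F_0$. By Lemmas 4.4 and 4.3(1), $M\subset Z_*$. So by Lemma
4.3(3) it is proper and $\Te$-meager.

Let $x_{n,l}\in X$ and $f_{n,l}$, $0\le l\le2^n$, witness the rank condition on
$A_n$. Since $X$ has the countable concatenation property, we can define module
homomorphisms $J:W\to X$ and $\Pi:X\to W$ by
\[
Jw=\sum_n\I_{A_n}\sum_{l=0}^{2^n}w^{(l)}x_{n,l},\qquad
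(\Pi x)^{(l)}=\sum_{n:\,2^n\ge l}\I_{A_n}f_{n,l}(x).
\]
Then $\Pi J$ is the identity of $W$. Only finitely many terms occur on each
$A_n$. Hence $\|\Pi x\|\le\xi p(x)$ and $q(Jw)\le\xi_q\|w\|$ for each seminorm
$q$ of $X$, with suitable $\xi,\xi_q\in L^0_+$. So $(w,z)\mapsto Jw+z$ is a
homeomorphism of $W\times\ker\Pi$ onto $X$ for each of the two topologies. It
maps $M\times\ker\Pi$ onto the submodule $E=\Pi^{-1}(M)$.

Thus $E$ is proper and $\Tc$-closed, hence $\Tc$-complete. It is dense and
meager in $(X,\Te)$, hence meager in itself under $\Te$. Finally, let $Y$ be a
space such that $(X,\Tc)\times Y$ is Baire. Its continuous open image
$\ker\Pi\times Y$ is Baire, and therefore so is
$M\times\ker\Pi\times Y\cong(E,\Tc)\times Y$. Taking for $Y$ a point, or an
arbitrary Baire space, gives the remaining assertions. A $\Te$-complete $RN$
module is productively Baire under $\Tc$ by Theorem 2.2 and Proposition
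1.2(2).\eop

\section*{5. Further remarks on the two kinds of completeness}

Theorem 2.2 needs the metrizability of $\Te$. The next example shows that for
general $RLC$ modules no property of the topological group $(E,\Tc)$ is
equivalent to $\Te$-completeness. This is why Theorem 2.1 is stated in terms of
the Choquet property.

\hd{Example 5.1.} Let $\Omega=N$ and $P\{n\}=2^{-n}$. Then $L^0=K^N$, $\Te$ is
the product topology and $\Tc$ is the box topology. The submodule $E_1$ of
finitely supported sequences is proper and $\Te$-dense, so it is not
$\Te$-complete. It is $\Tc$-closed, hence $\Tc$-complete: if $x$ has infinite
support, then a ball about $x$ of radius $|x|/2$ on that support misses $E_1$.

Let $E_2$ be the same additive group, with the multiplication
$\xi\cdot x=\xi(1)x$ and the $L^0$-seminorms $\I_{\{1\}}\max_na_n|x(n)|$, where
$(a_n)$ runs over all positive sequences. Both topologies of $E_2$ equal the box
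topology. So $E_2$ is $\Te$-complete, although $(E_1,\Tc)$ and $(E_2,\Tc)$ are
the same topological group.

\hd{Remark 5.2.} The proofs of Lemma 2.5 and Theorem 3.1 divide by an arbitrary
$\eta\in L^0_{++}$, and the module structure cannot be dispensed with. Over the
base of Example 5.1, $\ell^\infty$ is an $L^0$-convex linear subspace of $L^0$
which is $\Tc$-open and $\Tc$-closed. It is therefore Choquet and complete under
$\Tc$, but it is not $\Te$-complete. So Theorem 2.2 does not extend to
$L^0$-convex sets or to random metric spaces.

\hd{Remark 5.3.} The results on random conjugate spaces in [5, Section 4] that
assume $\Tc$-completeness and the countable concatenation property now hold
under the single assumption that $(E,\Tc)$ is a Choquet space. For modules that
are Borel or Souslin in their completions, the second category under $\Tc$ is
enough. For instance, the Riesz representation theorem [5, Theorem 4.3] holds in
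a random inner product module $E$ if and only if $(E,\Tc)$ is a Choquet space.
For the necessity, the representation makes $E$ isometric to its random
conjugate space, which is always $\Te$-complete [5, Section 1.4].

\section*{References}
{\footnotesize
\begin{enumerate}
\item[{[1]}] T. Banakh, O. Hryniv, Some Baire category properties of topological
groups, arXiv:1901.01420.

\item[{[2]}] Q. Feng, M. Magidor, H. Woodin, Universally Baire sets of reals,
in: Set Theory of the Continuum, MSRI Publ., vol. 26, Springer, 1992,
pp. 203--242.

\item[{[3]}] D. Filipovi\'c, M. Kupper, N. Vogelpoth, Separation and duality in
locally $L^0$-convex modules, J. Funct. Anal. 256 (2009) 3996--4029.

\item[{[4]}] W.G. Fleissner, K. Kunen, Barely Baire spaces, Fund. Math. 101
(1978) 229--240.

\item[{[5]}] T.X. Guo, A comprehensive connection between the basic results and
properties derived from two kinds of topologies for a random locally convex
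module, arXiv:0908.1843. Published as: Relations between some basic results
derived from two kinds of topologies for a random locally convex module,
J. Funct. Anal. 258 (2010) 3024--3047. Our numbering follows the arXiv text.

\item[{[6]}] T.X. Guo, X.H. Mu, Q. Tu, The relations among the notions of
various kinds of stability and their applications, arXiv:2401.08421.

\item[{[7]}] T.X. Guo, Q. Tu, X.H. Mu, Y.Y. Sun, Survey of metric fixed point
theory in random functional analysis, arXiv:2603.27963.

\item[{[8]}] T.X. Guo, E.X. Zhang, Y.C. Wang, B.X. Yang, On
$d$-$\sigma$-stability in random metric spaces and its applications,
arXiv:1904.07405.

\item[{[9]}] A.S. Kechris, Classical Descriptive Set Theory, Springer, New York,
1995.

\item[{[10]}] V.L. Klee, Invariant metrics in groups (solution of a problem of
Banach), Proc. Amer. Math. Soc. 3 (1952) 484--487.

\item[{[11]}] D. Maharam, On homogeneous measure algebras, Proc. Nat. Acad. Sci.
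U.S.A. 28 (1942) 108--111.

\item[{[12]}] J. van Mill, R. Pol, The Baire category theorem in products of
linear spaces and topological groups, Topology Appl. 22 (1986) 267--282.

\item[{[13]}] B.J. Pettis, On continuity and openness of homomorphisms in
topological groups, Ann. of Math. 52 (1950) 293--308.

\item[{[14]}] S. Shelah, Black boxes, arXiv:0812.0656.

\item[{[15]}] H.E. White, Jr., Topological spaces that are $\alpha$-favorable
for a player with perfect information, Proc. Amer. Math. Soc. 50 (1975)
477--482.
\end{enumerate}}

\end{document}
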